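# The Shot Cost of Reproducibility under Non-Stationary Quantum Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum processors drift while they run, and their noise can react to earlier measurements. We determine how many shots are needed to reproduce the time-averaged output of such a device within Hellinger distance $\epsilon$, for every readout at once. With single-copy measurements in dimension $d$, the answer is $\Theta(d^3\epsilon^{-2}\ln(1/\epsilon))$. For outputs close to rank $r$, $O(r^2(d+\ln(1/\delta))\epsilon^{-2}\ln(2/\epsilon))$ shots give confidence $1-\delta$. The best previous guarantee in this model scales as $\epsilon^{-4}$. The logarithm is absent for a stationary qubit, so non-stationarity has a provable cost. We also show that some cost remains when the drift follows a fixed schedule.

## I. Introduction

Quantum processors are entering high-performance computing workflows, where their results must be repeatable. Giusto et al. [1] base the dependability of these hybrid systems on reproducibility, resiliency and security. Building on [2], they call outcomes reproducible when two histograms are within Hellinger distance $\epsilon$ with probability $1-\delta$. Their quantitative result is a minimum shot count $L_{\min}$ for the Bernstein–Vazirani circuit with a fixed success probability. They identify non-stationary noise as the obstacle to reproducibility, but their formula does not cover it.

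In this paper we determine $L_{\min}$ when the circuit, the readout and the evolution of the noise are all arbitrary. Reproducing every readout amounts to learning the time-averaged state to infidelity $\epsilon^2$.

The closest work is by Zambrano [3], who learns this state in trace norm from a history-dependent source. Converted to Hellinger distance, his guarantee is $O(dr^2\epsilon^{-4}\ln(d/\delta))$ shots for rank $r$. His measurements are non-adaptive, and such measurements need order $\epsilon^{-4}$ shots, up to a logarithm, even for stationary mixed states [4].

Adaptive measurements reach $\tilde O(dr^2\epsilon^{-2})$ for stationary sources [5]–[7]. Those protocols learn eigenspaces from early batches and apply them to later ones, which requires the state to stay the same. Other work without stationarity estimates individual observables [8], or randomly permutes the systems and describes one left unmeasured [9]. To our knowledge, neither a near-$\epsilon^{-2}$ protocol nor a logarithmic penalty was known for the time-averaged state.

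Section II gives the model and the main result. Section III constructs a protocol that withstands any drift, and Section IV proves that its cost is necessary. Sections V and VI discuss the limits of the result and conclude.

## II. Reproducibility

### A. Stationary vs. drifting sources

We use the source model of [3]. A run consists of $L$ shots. At shot $t$ the device prepares a state $\rho_t$ on $\mathbb C^d$, with $d\ge2$. This state is determined by the history $\mathcal F_{t-1}$, which contains all earlier settings and outcomes and any hidden variables of the device.

A *protocol* measures each state as it arrives, with any POVM chosen from earlier outcomes and private randomness. Given the history and the POVM, the outcome follows the Born rule. The protocol keeps only classical memory and finally outputs an estimate $\hat\rho$ of

$$\bar\rho=\frac1L\sum_{t=1}^L\rho_t .$$

A source is *stationary* if all $\rho_t$ equal one fixed state. In general $\bar\rho$ is random.

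### B. Measuring reproducibility across readouts

For a readout $\{E_b\}$, the estimate predicts the histogram $f(b)=\operatorname{tr}(E_b\hat\rho)$. The time-averaged Born probabilities are $g(b)=\operatorname{tr}(E_b\bar\rho)$. As in [1], let $H(f,g)^2=1-\sum_b\sqrt{f(b)g(b)}$. By the Fuchs–Caves theorem [10],

$$H(\hat\rho,\bar\rho):=\max_{\{E_b\}}H(f,g)=\sqrt{1-F(\hat\rho,\bar\rho)},\qquad F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1 .\tag{1}$$

In particular, $H$ is a metric on states. Let $L_{\min}(d,\epsilon,\delta)$ be the least $L$ for which some protocol satisfies

$$\Pr\big(H(\hat\rho,\bar\rho)\le\epsilon\big)\ge1-\delta\quad\text{for every source.}\tag{2}$$

**Theorem 1.** *For $d\ge2$, $0<\epsilon\le1/100$ and $e^{-d}\le\delta\le1/4$,*

$$L_{\min}(d,\epsilon,\delta)=\Theta\!\left(\frac{d^3\ln(1/\epsilon)}{\epsilon^2}\right),$$

*with universal implied constants.*

Theorem 1 follows from Theorems 2 and 3 below. It also lets us compare two runs. By the triangle inequality, the distance between their estimates is within $2\epsilon$ of the distance between their true averages, with probability at least $1-2\delta$.

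Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $*$ denotes the adjoint. We write $\omega_r(\rho)$ for the sum of all but the $r$ largest eigenvalues of $\rho$.

> **Remark 1:** A stationary qubit needs only $O(\epsilon^{-2})$ shots at constant confidence [7]. History-dependent noise therefore multiplies its cost by $\Theta(\ln(1/\epsilon))$.

## III. Resiliency

**Theorem 2.** *There is a universal constant $C$ with the following property. Let $1\le r\le d$ and $\epsilon,\delta\in(0,1)$, and suppose*

$$L\ge C\,\frac{r^2\,(d+\ln(1/\delta))\ln(2/\epsilon)}{\epsilon^2}.$$

*Then, for every source, the protocol below satisfies*

$$\Pr\big(H(\hat\rho,\bar\rho)>\epsilon\ \text{ and }\ \omega_r(\bar\rho)\le\epsilon^2/4\big)\le\delta .$$

For $r=d$ the condition on $\omega_r$ always holds.

The protocol uses a measurement whose noise is small when the incoming state is already well represented in the running sum of earlier states. A determinant bound, familiar from linear bandits [11], limits how often this can fail.

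### A. Measurement and reconstruction

For a positive definite *reference* matrix $\Sigma$, define

$$K_\tau=\Sigma^{-1/2}e^{-\tau\Sigma^{-1}/2},\qquad \tau\ge0 .$$

Since $\int_0^\infty K_\tau^2\,\mathrm d\tau=I$, the operators

$$d\cdot K_\tau vv^*K_\tau\;\mathrm d\tau\,\mathrm dv\tag{3}$$

form a POVM, where $\mathrm dv$ is the uniform probability measure on unit vectors. Operationally, a weak measurement in the eigenbasis of $\Sigma$ returns $\tau$, and a measurement in a Haar-random basis then returns $v$. From the outcome, compute

$$Z=(d+1)vv^*-I,\qquad V=\Sigma K_\tau ZK_\tau .$$

Here $Z$ is the usual linear-inversion estimator for the uniform POVM [12].

**Protocol.** Set $\lambda=\epsilon^2L/(196r)$ and $Y_0=0$.

1. At shot $t$, take $\Sigma_t=\lambda I+Y_{t-1}$ if this matrix is $\succeq\lambda I/2$. Otherwise take $\Sigma_t=\lambda I$.
2. Measure (3) with reference $\Sigma_t$, obtain $V_t$, and set $Y_t=Y_{t-1}+V_t+V_t^*$.
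3. After shot $L$, form $\hat S$ by keeping the $r$ largest eigenvalues of the positive part of $Y_L$ and setting the rest to zero. Output $\hat\rho=\hat S/\operatorname{tr}\hat S$, or any state if $\hat S=0$.

**Lemma 1.** *Measure a state $\rho$ with (3), and let $\ell=\operatorname{tr}(\Sigma^{-1}\rho)$.*

- *(a) $\mathbb E(V+V^*)=\rho$.*
- *(b) $\mathbb E\|K_\tau w\|^2\le\ell$ for every unit vector $w$.*
- *(c) For unit vectors $a,b$, which may depend on $\tau$, and integers $p\ge1$,*

$$\mathbb E\big[|b^*Za|^p\mid\tau\big]\le(p+2)^p,\qquad \mathbb E\big[\|Za\|^{2p}\mid\tau\big]\le(2dp)^p .$$

*Proof.* The density of $\tau$ is $\operatorname{tr}(K_\tau^2\rho)$, which is at most $\ell$. Together with $\int\|K_\tau w\|^2\mathrm d\tau=1$, this gives (b).

Given $\tau$, the vector $v$ has density $d\,v^*\sigma v$, where $\sigma$ is the normalization of $K_\tau\rho K_\tau$. We use the standard identity [13]

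$$\int(vv^*)^{\otimes n}\mathrm dv=\frac{\sum_\pi\pi}{d(d+1)\cdots(d+n-1)},\tag{4}$$

where $\pi$ runs over permutations of the tensor factors.

The case $n=2$ gives $\mathbb E[Z\mid\tau]=\sigma$. Hence $\mathbb E\,K_\tau ZK_\tau=\int K_\tau^2\rho K_\tau^2\,\mathrm d\tau$. In an eigenbasis of $\Sigma$ with eigenvalues $s_i$, this matrix has entries $\rho_{ij}/(s_i+s_j)$. Multiplying by $\Sigma$ on the left and on the right and adding proves (a).

Put $\chi_a=(d+1)|a^*v|^2$. In (4) with $n=p+1$, each permutation contributes either $1$ or $a^*\sigma a\le1$ to the numerator. Thus $\mathbb E[\chi_a^p\mid\tau]\le(p+1)!\le(p+1)^p$. Moreover,

$$|b^*Za|\le\tfrac12(\chi_a+\chi_b)+1,\qquad\|Za\|^2=(d-1)\chi_a+1 .$$

Minkowski's inequality now gives (c). ∎

### B. Error accumulation

We first bound the effect of one shot.

**Lemma 2.** *In the setting of Lemma 1, suppose $\lambda\ge32d$ and $\lambda I/2\preceq\Sigma\preceq2T$. Fix a unit vector $w$ and a vector $m$ with $\|m\|^2\le\lambda/16$. Put*

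$$y=T^{-1/2}Vw,\qquad\Delta=\|m+y-\mathbb Ey\|^2-\|m\|^2 .$$

*Then, for $0\le\theta\le1/28$,*

$$\mathbb Ee^{\theta\Delta}\le\exp\big(\ell\,(4\theta d+2^8\theta^2\lambda)\big).$$

*Proof.* Write $y=J_\tau ZK_\tau w$ with $J_\tau=T^{-1/2}\Sigma K_\tau$. Since $\Sigma K_\tau^2\Sigma\preceq\Sigma\preceq2T$, we have $\|J_\tau\|^2\le2$.

Let $\alpha=\|K_\tau w\|$, so that $\alpha^2\le2/\lambda$. Lemma 1(b) gives

$$\mathbb E\alpha^p\le\frac{\lambda\ell}2\left(\frac2\lambda\right)^{p/2}\qquad(p\ge2).$$

Set $\xi=2\operatorname{Re}(m^*y)$ and $\eta=\|y\|^2$. We have $2\|J_\tau^*m\|\le\sqrt{\lambda/2}$. Conditioning on $\tau$ and using Lemma 1(c) therefore yields

$$\mathbb E|\xi|^p\le\frac{\lambda\ell}2(2p)^p\quad(p\ge2),\qquad
\mathbb E\eta^p\le\frac{\lambda\ell}2\left(\frac{8dp}\lambda\right)^p\le\frac{\lambda\ell}2\left(\frac p4\right)^p\quad(p\ge1).$$

Now $\Delta=\xi-\mathbb E\xi+\|y-\mathbb Ey\|^2$. It follows that $\mathbb E\Delta\le\mathbb E\eta\le4d\ell$ and

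$$|\Delta|\le|\xi|+\mathbb E|\xi|+2\eta+2\mathbb E\eta .$$

By Minkowski's inequality and $p^p\le e^pp!$, for $p\ge2$,

$$\mathbb E|\Delta|^p\le\frac{\lambda\ell}2(5p)^p\le\frac{\lambda\ell}2\,14^p\,p! .$$

Summing the exponential series with $14\theta\le1/2$ gives $\mathbb Ee^{\theta\Delta}\le1+4\theta d\ell+196\theta^2\lambda\ell$. ∎

To follow the whole run, define

$$S_t=\sum_{s\le t}\rho_s,\qquad T_t=\lambda I+S_t,\qquad M_t=\sum_{s\le t}\big(V_s-\mathbb E[V_s\mid\mathcal F_{s-1}]\big).$$

Lemma 1(a) gives

$$\lambda I+Y_t=T_t+M_t+M_t^* .\tag{5}$$

**Lemma 3.** *Let $\Gamma\ge1$ and $\lambda\ge2^{27}\,\Gamma\,(d+\ln(1/\delta))$. For every source,*

$$\Pr\Big(\|T_L^{-1/2}M_L\|>\sqrt\lambda/4\ \text{ and }\ \ln\det(T_L/\lambda)\le\Gamma\Big)\le\delta .$$

*Proof.* Let $\nu$ be the first $t$ with $\|T_t^{-1/2}M_t\|>\sqrt\lambda/4$, or $\infty$ if there is none. For $t<\nu$, the bound $T_t\succeq\lambda I$ gives $\|T_t^{-1/2}(M_t+M_t^*)T_t^{-1/2}\|\le1/2$. By (5),

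$$\tfrac12T_t\preceq\lambda I+Y_t\preceq\tfrac32T_t .\tag{6}$$

So for $t\le\nu$ the protocol uses $\Sigma_t=\lambda I+Y_{t-1}$, and $\frac12T_{t-1}\preceq\Sigma_t\preceq\frac32T_{t-1}$.

Let $\ell_t=\operatorname{tr}(\Sigma_t^{-1}\rho_t)$ and $x_t=\operatorname{tr}(T_{t-1}^{-1}\rho_t)\le1$. For $t\le\nu$,

$$\ell_t\le2x_t\le4\ln(1+x_t)\le4\ln\frac{\det T_t}{\det T_{t-1}} .$$

These terms telescope:

$$\sum_{t\le\min(\nu,L)}\ell_t\le4\ln\det(T_L/\lambda).\tag{7}$$

Fix a unit vector $w$ and put $q_t=\|T_t^{-1/2}M_tw\|^2$. Because $T_t\succeq T_{t-1}$, we have $q_t\le\|T_{t-1}^{-1/2}M_tw\|^2$. Set

$$\theta=2^{-18}/\Gamma,\qquad\kappa=4\theta d+2^8\theta^2\lambda .$$

For $t\le\nu$, apply Lemma 2 conditionally on $\mathcal F_{t-1}$, with $T=T_{t-1}$ and $m=T_{t-1}^{-1/2}M_{t-1}w$. It shows that

$$\exp\Big(\theta q_t-\kappa\sum_{s\le t}\ell_s\Big),$$

stopped at $\nu$, is a supermartingale with initial value $1$.

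Choose a $1/2$-net of the unit sphere of $\mathbb C^d$ with at most $5^{2d}$ points. Every matrix attains at least half its operator norm on this net. On the event in the lemma we have $\nu\le L$, so some net point has $q_\nu>\lambda/64$. Also,

$$4\Gamma\kappa=\theta(16\Gamma d+2^{-8}\lambda)\le\theta\lambda/128 .$$

By (7), the stopped supermartingale for that net point then exceeds

$$e^{\theta\lambda/128}\ge e^{4(d+\ln(1/\delta))}.$$

Markov's inequality and a union bound give probability at most $5^{2d}e^{-4d}\delta^4\le\delta$. ∎

### C. Recovering the state

*Proof of Theorem 2.* If $\omega_r(\bar\rho)\le\epsilon^2/4$, concavity of the logarithm gives

$$\ln\det(T_L/\lambda)\le r\ln\Big(1+\frac L{r\lambda}\Big)+\frac{L\,\omega_r(\bar\rho)}\lambda\le r\ln\Big(1+\frac{196}{\epsilon^2}\Big)+49r=:\Gamma .$$

Since $\Gamma=O(r\ln(2/\epsilon))$, Lemma 3 applies when $C$ is large enough. Drop the subscript $L$ and put $B=T^{-1/2}M$. It remains to show that $\|B\|\le\sqrt\lambda/4$ and $\omega_r(\bar\rho)\le\epsilon^2/4$ imply $H(\hat\rho,\bar\rho)\le\epsilon$.

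Let $G=T^{1/2}+B^*$. By (5), $GG^*=\lambda I+Y+B^*B$. As in (6), $Y\succeq-\lambda I/2$. Its positive part $Y_+$ therefore satisfies $\|GG^*-Y_+\|\le17\lambda/16$.

Write $G=(GG^*)^{1/2}U$ with $U$ unitary, and set $R=Y_+^{1/2}U$. Positive semidefinite matrices obey $\|X^{1/2}-X'^{1/2}\|\le\|X-X'\|^{1/2}$ [14, Thm. X.1.1]. Hence

$$\begin{aligned}\|R-S^{1/2}\|&\le\|R-G\|+\|G-T^{1/2}\|+\|T^{1/2}-S^{1/2}\|\\&\le\big(\sqrt{17/16}+\tfrac14+1\big)\sqrt\lambda\le2.3\sqrt\lambda .\end{aligned}$$

The matrix $\hat R=\hat S^{1/2}U$ is a best rank-$r$ approximation of $R$. Let $A$ be a best rank-$r$ approximation of $S^{1/2}$, and put

$$x=\|S^{1/2}-\hat R\|_F,\qquad z=\|S^{1/2}-A\|_F=\sqrt{L\,\omega_r(\bar\rho)} .$$

Expand $\|R-\hat R\|_F^2\le\|R-A\|_F^2$ around $S^{1/2}$. Since $\hat R-A$ has rank at most $2r$,

$$x^2-z^2\le2\operatorname{Re}\operatorname{tr}\big[(R-S^{1/2})^*(\hat R-A)\big]\le2\|R-S^{1/2}\|\sqrt{2r}\,(x+z).$$

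Thus $x\le z+7\sqrt{r\lambda}\le\epsilon\sqrt L$.

Finally, let $c^2=\operatorname{tr}\hat S/L$ and $F=F(\hat\rho,\bar\rho)$. Since $|\operatorname{tr}(S^{1/2}\hat R)|\le LcF$,

$$\epsilon^2\ge x^2/L\ge1+c^2-2cF\ge1-F^2\ge H(\hat\rho,\bar\rho)^2 .\qquad∎$$

> **Remark 2:** The protocol needs no model of the drift and no bound on its speed. The source may know the reference matrix used at every shot.

## IV. Security

Giusto et al. [1] anticipate attacks disguised as natural faults. We obtain the lower bound from such a disguise: a feedback source whose measurement record has exactly the law of a randomly chosen stationary source.

### A. Feedback disguised as a stationary source

**Theorem 3.** *Let $1\le k\le d/2$ be an integer and let $L\ge1$. For every protocol there is a source, supported on a fixed subspace of dimension $2k$, such that*

$$\Pr\left(H(\hat\rho,\bar\rho)^2>\frac{k^3}{96L}\ln\Big(1+\frac L{k^3}\Big)\right)\ge\frac13 .$$

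Compress all measurements to that subspace. Each POVM can then be written as $E(y)\mu(\mathrm dy)$, with $E(y)\succeq0$ and $\operatorname{tr}E(y)=1$. Let $E_s$ be the effect observed at shot $s$.

Let $P$ be a Haar-random projector of rank $k$ in $\mathbb C^{2k}$. Define the likelihood, the posterior and its mean by

$$\mathcal L_t(P)=\prod_{s<t}\frac{\operatorname{tr}(PE_s)}k,\qquad\pi_t(\mathrm dP)\propto\mathcal L_t(P)\,\mathrm dP,\qquad\sigma_t=\int\frac Pk\,\pi_t(\mathrm dP).$$

We compare two sources.

- The *stationary source* draws $P$ once and emits $P/k$ at every shot.
- The *feedback source* emits $\sigma_t$ at shot $t$. It uses only earlier settings and outcomes.

Condition on the protocol's private randomness. Under feedback, the density of outcome $t$ is $\operatorname{tr}(\sigma_tE_t)=\int\mathcal L_{t+1}\mathrm dP\big/\int\mathcal L_t\,\mathrm dP$. These factors telescope, so the two records have the same law. We may therefore couple the sources so that they produce the same record and the same output $\hat\rho$.

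The next lemma shows that $\sigma_t$ cannot approach rank $k$ too quickly. It applies the van Trees argument [15] to each posterior separately. Its Fisher-information bound for rotations of the support goes back to [16] and appears in essentially this form in [17].

**Lemma 4.** $\displaystyle\mathbb E\frac1{\omega_k(\sigma_t)}\le4+\frac{4(t-1)}{k^3}$.

*Proof.* Let $\{G_a\}$ be an orthonormal basis of the Hermitian $2k\times2k$ matrices. Let $\partial_a$ denote differentiation along $P\mapsto e^{iuG_a}Pe^{-iuG_a}$ at $u=0$. These flows preserve Haar measure. For Hermitian $X$,

$$\sum_a\big(\partial_a\operatorname{tr}(PX)\big)^2=\|[P,X]\|_F^2=2\|PX(I-P)\|_F^2 .\tag{8}$$

Define the posterior Fisher information

$$\mathcal I_t=\int\sum_a(\partial_a\ln\mathcal L_t)^2\,\mathrm d\pi_t .$$

For $E\succeq0$ we have $\|PE(I-P)\|_F^2\le\operatorname{tr}(PE)\operatorname{tr}((I-P)E)$. By (8), the squared score of one shot thus has conditional mean at most

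$$\frac2k\int\operatorname{tr}\big((I-P)E(y)\big)\,\mu(\mathrm dy)=2 .$$

Given $P$, the scores of successive shots are martingale differences. Outcomes with $\operatorname{tr}(PE)=0$ cause no difficulty, because their derivatives vanish by (8). Therefore

$$\mathbb E\,\mathcal I_t\le2(t-1).\tag{9}$$

Now fix the record before shot $t$, and write $\omega=\omega_k(\sigma_t)$. Let $Q$ project onto $k$ leading eigenvectors of $\sigma_t$, and set $\varphi(P)=\operatorname{tr}(P(I-Q))$. Then $\int\varphi\,\mathrm d\pi_t=k\omega$.

Equation (8) gives $\sum_a(\partial_a\varphi)^2\le2\varphi$. The identity $\sum_aG_aXG_a=\operatorname{tr}(X)I$ gives

$$\sum_a\partial_a^2P=2kI-4kP,\qquad\text{so}\qquad\sum_a\partial_a^2\varphi=2k^2-4k\varphi .$$

The likelihood is smooth and positive almost everywhere. Integration by parts and Cauchy–Schwarz yield

$$2k^2(1-2\omega)=-\int\sum_a\partial_a\varphi\;\partial_a\ln\mathcal L_t\;\mathrm d\pi_t\le\sqrt{2k\omega\,\mathcal I_t}.$$

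If $\omega\le1/4$, this implies $1/\omega\le2\mathcal I_t/k^3$. In all cases, then, $1/\omega\le4+2\mathcal I_t/k^3$. Taking expectations and using (9) proves the lemma. ∎

*Proof of Theorem 3.* Put

$$a_t=\frac{k^3}{k^3+t-1},\qquad\Lambda=\sum_{t=1}^La_t\ge k^3\ln\Big(1+\frac L{k^3}\Big),\qquad W=\sum_{t=1}^L\omega_k(\sigma_t).$$

Cauchy–Schwarz gives $\Lambda^2\le W\sum_ta_t^2/\omega_k(\sigma_t)$. Lemma 4 then gives $\mathbb E(1/W)\le4/\Lambda$. By Markov's inequality, $W>\Lambda/12$ with probability at least $2/3$.

Let $\bar\sigma$ be the average state of the feedback source. Every rank-$k$ projector $P$ satisfies $\operatorname{tr}((I-P)\bar\sigma)\ge W/L$. Using the readout $\{P,I-P\}$ in (1),

$$H(P/k,\bar\sigma)^2\ge1-\sqrt{1-W/L}\ge\frac W{2L}.$$

So with probability at least $2/3$, the common output $\hat\rho$ is farther than $\sqrt{\Lambda/(96L)}$ from at least one of $P/k$ and $\bar\sigma$. One of these two events has probability at least $1/3$. In the stationary case, fix a value of $P$ for which this remains true. ∎

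*Proof of Theorem 1.* The upper bound is Theorem 2 with $r=d$.

For the lower bound, take $k=\lfloor d/2\rfloor$, $x=L/k^3$ and $u=96\epsilon^2$. By Theorem 3, condition (2) with $\delta\le1/4$ forces $\ln(1+x)/x<u$. The left side decreases in $x$. It exceeds $u$ at $x=\ln(1/u)/u$, because $u<1/e$. Since $u\le\epsilon$, we obtain

$$L>\frac{k^3\ln(1/\epsilon)}{96\,\epsilon^2}.\qquad∎$$

> **Remark 3:** A feedback source can shift the average state by infidelity of order $(d^3/L)\ln(1+L/d^3)$ without changing the law of the record. No single-copy protocol can detect this.

### B. Drift without an adversary

A penalty persists when the drift ignores the measurements. Consider a qubit whose depolarizing noise fades as the device warms up:

$$\rho_t=\Big(1-\frac\gamma t\Big)\psi+\frac\gamma t\cdot\frac I2 ,\tag{10}$$

where $\psi$ is a pure state.

**Theorem 4.** *Let $d=2$, $L\ge4$ and $h=\sum_{t\le L}1/t$. For every protocol there are $\psi$ and $\gamma\in[0,1/2]$ for which (10) gives*

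$$\Pr\left(H(\hat\rho,\bar\rho)^2>\frac1{64L}\sqrt{\frac h{\ln h}}\right)\ge\frac13 .$$

*Proof.* Draw $\psi$ uniformly, and set $\gamma=1/(4\sqrt{h\ln h})$. Since $h\ge2$, we have $\gamma\le1/2$. Let $\mathbb P_0$ and $\mathbb P_\gamma$ be the joint laws of $\psi$ and the record, with noise parameter $0$ and $\gamma$ respectively.

At shot $t$, put $\eta=\gamma/t$ and $x=\operatorname{tr}(\psi E(y))$. The two outcome densities are $x$ and $x'=(1-\eta)x+\eta/2$. They satisfy $|x-x'|\le\eta/2$ and $x'\ge(x+\eta)/2$. Bounding relative entropy by $\chi^2$-divergence, the shot contributes at most

$$\frac{\eta^2}2\int\frac{\mu(\mathrm dy)}{x+\eta}.\tag{11}$$

Under $\mathbb P_0$, the posterior density of $\psi$ before shot $t$ is at most $t$. Indeed, by (4), the operator $t\int\phi^{\otimes(t-1)}\mathrm d\phi$ is the projector onto the symmetric subspace, so it dominates $\psi^{\otimes(t-1)}$. Taking the trace against $E_1\otimes\cdots\otimes E_{t-1}$ gives the claim.

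For a rank-one effect, $x$ is uniform on $[0,1]$ under the prior. Its posterior density is therefore at most $t$, and the posterior mean of $1/(x+\eta)$ is at most

$$t\int_0^{1/t}\frac{\mathrm dx}{x+\eta}=t\ln(1+1/\gamma).$$

Convexity extends this bound to every effect of trace one. The measure $\mu$ has total mass $2$, so the chain rule and (11) give

$$\mathrm{KL}(\mathbb P_0\|\mathbb P_\gamma)\le\gamma^2h\ln(1+1/\gamma)\le3/16 ,$$

where we used $1+4\sqrt{h\ln h}\le h^3$ for $h\ge2$. By Pinsker's inequality, the total variation distance is below $1/3$.

With noise $\gamma$, the average state has weight $\gamma h/(2L)$ orthogonal to $\psi$. Its squared distance from $\psi$ therefore exceeds $\gamma h/(4L)$. No output can be within squared distance $\gamma h/(16L)$ of both targets, and this number is the threshold in the theorem. The two failure probabilities thus sum to at least $2/3$. Choose the larger one and fix $\psi$. ∎

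> **Remark 4:** Even a predetermined warm-up transient rules out the stationary $O(1/L)$ infidelity rate.

## V. Discussion

The table compares shot counts for criterion (2) at constant confidence.

| Source | Previous upper bound | This paper |
|---|---|---|
| History-dependent, any rank | $O(d^3\epsilon^{-4}\ln d)$, from [3] | $\Theta(d^3\epsilon^{-2}\ln(1/\epsilon))$ |
| History-dependent, average of rank $\le r$ | $O(dr^2\epsilon^{-4}\ln d)$, from [3] | $O(dr^2\epsilon^{-2}\ln(1/\epsilon))$ |

In trace norm, dropping stationarity leaves the dependence on accuracy unchanged [3]. Theorems 3 and 4 show that this fails for fidelity. A related logarithmic penalty is known for linear regression with adaptively chosen covariates [18].

The improvement has limits. Our protocol uses general adaptive single-copy POVMs, whereas [3] uses fixed designs. We count shots and do not bound gate complexity, and the constant $C$ is large and unoptimized. The dependence on $d$ is the price of covering every readout. A single fixed readout, as in the example of [1], can be much cheaper.

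Two gaps remain open.

- **Low rank.** Stationary rank-$r$ states already need $\Omega(dr^2\epsilon^{-2})$ shots for small trace-norm error $\epsilon$ [17, Thm. 1.1]. The same holds for $H$, since $\|\rho-\sigma\|_1\le2\sqrt2\,H(\rho,\sigma)$. For $r\ge2$, Theorem 3 adds the bound $\Omega(r^3\epsilon^{-2}\ln(1/\epsilon))$. Theorem 2 is thus optimal when $r=\Theta(d)$, and within a factor $O(\ln(1/\epsilon))$ of optimal otherwise.
- **Predetermined drift.** For a qubit, the optimal infidelity is at least of order $L^{-1}\sqrt{\ln L/\ln\ln L}$ and at most of order $L^{-1}\ln L$. We have not determined its exact order.

## VI. Conclusion

Under arbitrary non-stationary noise, reproducing every readout of a $d$-dimensional device within Hellinger distance $\epsilon$ takes $\Theta(d^3\epsilon^{-2}\ln(1/\epsilon))$ single-copy shots. A measurement adapted to the running sum of estimates attains this bound. A feedback source that imitates a stationary one shows that no protocol can do better by more than a constant factor.
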